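\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Waf}{\tilde{S}_{n}}
\newcommand{\Wafo}{\tilde{S}_{n}^{0}}
\newcommand{\Wext}{\hat{S}_{n}}
\newcommand{\gk}{g^{(k)}}
\newcommand{\gt}{\tilde{g}^{(k)}}
\newcommand{\fg}{\mathfrak{g}^{(k)}}
\newcommand{\tfg}{\tilde{\mathfrak{g}}^{(k)}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title[Closed $k$-Schur Katalan functions via interpolation]{Closed $k$-Schur Katalan functions via Demazure operators and interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ikeda, Iwao, and Naito proved the conjecture of Blasiak, Morse, and Seelinger that the closed $k$-Schur Katalan functions represent the Schubert structure sheaves in the $K$-homology of the affine Grassmannian. We give a short proof of their theorem, starting from the Pieri rule that defines the $K$-$k$-Schur functions. Once torus parameters are introduced, the Katalan formula is built up one box at a time, and the Demazure operator attached to a box deletes one linear factor from a product. No straightening of Katalan functions is needed.

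The same argument also proves the Katalan formula of Blasiak, Morse, and Seelinger for the $K$-$k$-Schur functions.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem of affine Schubert calculus is to write down the symmetric functions that represent Schubert classes. This paper concerns the $K$-homology of the affine Grassmannian of $SL_{k+1}$, which Lam, Schilling, and Shimozono \cite{LSS} realized as the ring $\Lambda_{(k)}=\Z[h_1,\ldots,h_k]$ generated by the first $k$ complete symmetric functions.

This ring has two Schubert bases, both indexed by the set $\Par^k$ of partitions with parts at most $k$. The ideal sheaves of the boundaries of Schubert varieties correspond to the \emph{$K$-$k$-Schur functions} $\gk_\lambda$, which are defined by a Pieri rule (Definition \ref{def:Kk}). The structure sheaves correspond to the \emph{closed $K$-$k$-Schur functions}
\begin{equation}\label{eq:closed}
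\gt_\lambda:=\sum_{\mu\in\Par^k,\ x_\mu\le x_\lambda}\gk_\mu ;
\end{equation}
see \cite{LLMS}, \cite{Tak}. Here $x_\lambda$ is the affine permutation attached to $\lambda$, and $\le$ is the Bruhat order.

Extending the raising operator formula for $k$-Schur functions in \cite{BMPS}, Blasiak, Morse, and Seelinger \cite{BMS} defined the \emph{Katalan functions} and singled out two families $\fg_\lambda$ and $\tfg_\lambda$ among them (see \S\ref{sec:Kat}). The second family consists of the \emph{closed $k$-Schur Katalan functions}. Let $\sigma$ be the automorphism of the ring of symmetric functions with $\sigma(h_r)=h_0+h_1+\cdots+h_r$. Our purpose is to give a simple proof of the following theorem, which was conjectured in \cite{BMS} and established by Ikeda, Iwao, and Naito.

\begin{thm}[{\cite[Theorem 1.1]{IIN}}]\label{thm:main}
For all $k\ge1$ and $\lambda\in\Par^k$,
\[
\gt_\lambda=\sigma(\tfg_\lambda).
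\]
\end{thm}

We know of two earlier proofs. The one in \cite{IIN} derives a vertical Pieri rule for $\tfg_\lambda$ by straightening Katalan functions along bounce paths, with the help of several lemmas from \cite{BMS}, and compares it with the $k$-conjugate of a Pieri rule for $\gt_\lambda$. The other, by Fang, Gao, and Guo \cite{FGG}, starts from Theorem \ref{thm:BMS} below and analyzes the action of lowering operators on $\gk_\lambda$ by means of the mirror lemmas of \cite{BMS}.

Our proof uses nothing about Katalan functions except their definition. We introduce parameters $y_1,\ldots,y_{k+1}$, so that the Schubert class is obtained from $1$ by applying one rotation for each row of $\lambda$ and one Demazure operator $D_m$ for each box. We then show by induction that this class is given by the product
\[
\prod_i\ \prod_{i<j\le i+k-\lambda_i}(1-t_i/t_j),
\]
in a sense made precise in Lemma \ref{lem:key}. A rotation introduces a new variable $t_i$, and a Demazure operator deletes one factor, because
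\[
D_m(1-t/y_{m+1})=1 .
\]
Setting $y_a=1$ and $t_i=1-z_i$ turns the product into the raising operator formula. The link with the Pieri rule is provided by the polynomial that interpolates the $k+1$ basic translations (Lemma \ref{lem:interp}).

Apart from the definitions, including the reduced words \eqref{eq:word}, we quote only elementary facts on Coxeter groups and the $0$-Hecke relations for Demazure operators. In particular, the next theorem is not an input. It follows from a small modification of the same induction.

\begin{thm}[{\cite[Theorem 2.6]{BMS}}]\label{thm:BMS}
For all $k\ge 1$ and $\lambda\in\Par^k$, we have $\gk_\lambda=\fg_\lambda$.
\end{thm}

\subsection*{Related results}
The operators that we use belong to the $K$-theoretic nil-Hecke ring of Kostant and Kumar \cite{KK}, in the level zero form developed in \cite{LSS} after Peterson. Their action in \S\ref{sec:Dem}, and the construction of Schubert classes by applying them to $1$, are taken from Ikeda, Shimozono, and Yamaguchi \cite{ISY}. It is shown there that these classes specialize to the $K$-$k$-Schur functions. Proposition \ref{prop:phi} is a form of that result, and we prove it directly from the Pieri rule. The expansion of a translation in Lemma \ref{lem:interp} is a case of the known subword expansion in the nil-Hecke ring (see \cite[\S2]{LSS}). Interpolation of translations has also been used by Brahma \cite{Br} to compute equivariant Pieri classes.

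The functional of \S\ref{sec:bracket} is an algebraic version of the push-forward from $\mathbb{P}^k$. Obtaining raising operator formulas from iterated push-forwards is a familiar method for degeneracy loci; see \cite{AF}, \cite{HIMN}. Blasiak, Morse, and Pun \cite{BMP} and Kato \cite{Kato} study Catalan functions through Demazure operators and a rotation. In their work the rank of the affine Weyl group is governed by the number of rows, whereas here it is governed by $k$.

To our knowledge, the new ingredient is the closed formula of Lemma \ref{lem:key}, together with its companion Lemma \ref{lem:key2}. These formulas hold before the parameters are specialized, so they may be viewed as equivariant Katalan formulas of the kind asked for in the introduction of \cite{ISY}.

\subsection*{Organization}
Section \ref{sec:defn} recalls the definitions. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Theorem \ref{thm:BMS} in Section \ref{sec:ideal}. Appendix \ref{app} contains the proof of a standard lemma on Demazure operators.

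\section{Basic definitions}\label{sec:defn}

Throughout, $k\ge1$, $n=k+1$, and $I=\Z/n\Z$.

\subsection{Affine symmetric groups}
Let $\Wext$ be the group of bijections $w\colon\Z\to\Z$ with $w(a+n)=w(a)+n$ for all $a$. We use the following elements, whose subscripts are read modulo $n$:
\begin{itemize}
\item $s_i$ exchanges $a$ and $a+1$ for every $a\equiv i$ and fixes the other integers;
\item the \emph{translation} $\xi_i$ adds $n$ to every $a\equiv i$ and fixes the other integers;
\item the \emph{rotation} $\pi$ adds $1$ to every integer.
\end{itemize}
The $s_i$ $(i\in I)$ are Coxeter generators of the affine symmetric group $\Waf$, with length function $\ell(\cdot)$ and Bruhat order $\le$. Put $S_n=\langle s_1,\ldots,s_k\rangle$, and let $\Wafo$ be the set of minimal length representatives of $\Waf/S_n$. We have
\[
\Wext=\langle\pi\rangle\ltimes\Waf=\langle\xi_1,\ldots,\xi_n\rangle\rtimes S_n,
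\qquad \pi s_i=s_{i+1}\pi,\qquad w\xi_aw^{-1}=\xi_{w(a)},
\]
and the $\xi_a$ generate a free abelian group of rank $n$. Evaluating at $1,\ldots,n$, one checks that
\begin{equation}\label{eq:trans}
\xi_n=s_k\cdots s_1\pi,\qquad \pi=\xi_1\rho,\quad\text{where }\rho:=s_1\cdots s_k .
\end{equation}
Note that $\rho(a)\equiv a+1$ for all $a$.

\subsection{$k$-bounded partitions}
Let $\Par^k_\ell$ be the set of integer sequences $\lambda=(\lambda_1,\ldots,\lambda_\ell)$ with $k\ge\lambda_1\ge\cdots\ge\lambda_\ell\ge0$. For such $\lambda$, set
\begin{equation}\label{eq:word}
x_\lambda:=(s_{\lambda_\ell-\ell}\cdots s_{2-\ell}s_{1-\ell})\cdots(s_{\lambda_2-2}\cdots s_0s_{-1})(s_{\lambda_1-1}\cdots s_1s_0),
\end{equation}
where the block belonging to row $i$ has $\lambda_i$ letters. By Lapointe and Morse \cite{LM}, this word is reduced, and $\lambda\mapsto x_\lambda$ is a bijection from $\Par^k$ to $\Wafo$. We write $\gk_x$ for $\gk_\lambda$ when $x=x_\lambda$.

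\subsection{$K$-$k$-Schur functions}
For $A\subsetneq I$, let $d_A$ be the product of the $s_a$ $(a\in A)$, ordered so that $s_{a+1}$ stands to the left of $s_a$ whenever both occur. This \emph{cyclically decreasing} element depends only on $A$ and has length $|A|$. Let $s_i*w$ be the longer of $w$ and $s_iw$, and put $v*w=s_{i_1}*(\cdots*(s_{i_r}*w))$ for a reduced word $v=s_{i_1}\cdots s_{i_r}$.

\begin{defn}[\cite{LSS}, \cite{Mo}]\label{def:Kk}
The \emph{$K$-$k$-Schur functions} are the elements $\gk_x\in\Lambda_{(k)}$ $(x\in\Wafo)$ determined by $\gk_{\mathrm{id}}=1$ and the rule
\begin{equation}\label{eq:Pieri}
h_r\,\gk_x=\sum_{\substack{A\subsetneq I,\ |A|=r\\ d_A*x\in\Wafo}}(-1)^{r+\ell(x)-\ell(d_A*x)}\,\gk_{d_A*x}\qquad(1\le r\le k).
\end{equation}
\end{defn}
The rule holds trivially for $r=0$ as well.

\subsection{Katalan functions}\label{sec:Kat}
Let $\Delta^+_\ell=\{(i,j)\mid 1\le i<j\le\ell\}$, and set $h_r=0$ for $r<0$. For root ideals $\Psi,\mathcal{L}\subset\Delta_\ell^+$ and $\gamma\in\Z^\ell$, the associated Katalan function \cite{BMS} is
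\[
K(\Psi;\mathcal L;\gamma):=\prod_{(i,j)\in\mathcal L}(1-L_j)\prod_{(i,j)\in\Delta_\ell^+\setminus\Psi}(1-R_{ij})\,\mathsf{k}_\gamma,
\qquad \mathsf{k}_\gamma:=\prod_{j=1}^\ell\sigma^{j-1}(h_{\gamma_j}).
\]
The operators act on the subscript: $L_j$ lowers $\gamma_j$ by one, and $R_{ij}$ raises $\gamma_i$ and lowers $\gamma_j$ by one. For $\lambda\in\Par^k_\ell$, define
\begin{gather*}
\Delta^k(\lambda):=\{(i,j)\in\Delta^+_\ell\mid j>i+k-\lambda_i\},\\
\fg_\lambda:=K(\Delta^k(\lambda);\Delta^{k+1}(\lambda);\lambda),\qquad
\tfg_\lambda:=K(\Delta^k(\lambda);\Delta^k(\lambda);\lambda).
\end{gather*}
Our proofs apply to every $\ell$ with $\lambda\in\Par^k_\ell$.

We restate the definition as a coefficient extraction. Let $H(z)=\sum_{r\ge0}h_rz^r$, so that $\sigma(H(z))=H(z)/(1-z)$. Then $\mathsf{k}_\gamma=[z^\gamma]\prod_jH(z_j)(1-z_j)^{1-j}$, where $[z^\gamma]$ denotes the coefficient of $z_1^{\gamma_1}\cdots z_\ell^{\gamma_\ell}$. The operators $L_j$ and $R_{ij}$ amount to multiplying this series by $z_j$ and $z_j/z_i$. Since $\Delta^+_\ell$ contains $j-1$ pairs with second entry $j$, we get
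\begin{equation}\label{eq:coef}
K(\Psi;\mathcal L;\gamma)=[z^\gamma]\prod_{i=1}^\ell H(z_i)\prod_{(i,j)\in\Delta^+_\ell\setminus\Psi}\Bigl(1-\frac{z_j}{z_i}\Bigr)\prod_{(i,j)\in\Delta^+_\ell\setminus\mathcal L}\frac1{1-z_j}.
\end{equation}
Here and below, $1/(1-z_j)$ is expanded as a power series.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In \S\ref{sec:Dem} we set up the Demazure operators, and in \S\ref{sec:phi} we connect them with the Pieri rule. A linear functional is introduced in \S\ref{sec:bracket}. The theorem is deduced from a key lemma in \S\ref{sec:deduce}, and that lemma is proved in \S\ref{sec:key}.

\subsection{Demazure operators}\label{sec:Dem}
Let $R=\Z[y_1^{\pm1},\ldots,y_n^{\pm1}]$, with $y_{a+n}=y_a$, and let $F$ be its field of fractions. Put
\[
P:=F[\xi_1^{\pm1},\ldots,\xi_n^{\pm1}].
\]
The group $\Wext$ acts on $P$ as follows. Translations act by multiplication, and $S_n$ acts by the ring automorphisms that permute the $y_a$ and the $\xi_a$ simultaneously. Regarding elements of $F$ as multiplication operators, we have $w\,y_a=y_{w(a)}\,w$ for all $w\in\Wext$. For $i\in I$, define operators on $P$ by
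\begin{equation}\label{eq:T}
T_i:=\frac{1}{1-y_{i+1}/y_i}\,(s_i-1),\qquad D_i:=1+T_i .
\end{equation}
Clearly $\pi T_i=T_{i+1}\pi$. The $T_i$ satisfy $T_i^2=-T_i$ and the braid relations of $\Waf$ (\cite{KK}, \cite[\S2]{LSS}); after conjugation by a power of $\pi$, these are the usual relations for isobaric divided differences. So for $w\in\Waf$ we may set $T_w=T_{i_1}\cdots T_{i_r}$, using any reduced word for $w$, and
\begin{equation}\label{eq:TT}
T_vT_w=(-1)^{\ell(v)+\ell(w)-\ell(v*w)}\,T_{v*w}.
\end{equation}
The following facts are well known. A proof is included in Appendix \ref{app}.

\begin{lem}\label{lem:std}\leavevmode
\begin{enumerate}
\item For any reduced word $w=s_{i_1}\cdots s_{i_r}$, the operator $D_w:=D_{i_1}\cdots D_{i_r}$ equals $\sum_{v\le w}T_v$.
\item If $w\in\Waf\setminus\Wafo$, then $T_w\cdot1=0$.
\item The elements $\pi^mT_x\cdot1$ $(m\in\Z,\ x\in\Wafo)$ are linearly independent over $F$.
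\end{enumerate}
\end{lem}

For $1\le m\le k$, the operators $T_m$ and $D_m$ commute with multiplication by $s_m$-invariant elements of $P$, and \eqref{eq:T} gives
\begin{equation}\label{eq:values}
T_m(1)=0,\qquad T_m(1/y_m)=1/y_{m+1},\qquad D_m(1/y_{m+1})=0 .
\end{equation}

\subsection{Interpolation and the Pieri rule}\label{sec:phi}
Let
\[
\Xi(t)=\sum_{r=0}^k\eta_r\,(1-t)^r\in P[t]
\]
be the unique polynomial of degree at most $k$ such that $\Xi(y_a)=\xi_a$ for $1\le a\le n$. By uniqueness, each $\eta_r$ is $S_n$-invariant.

\begin{lem}\label{lem:interp}
For $v\in P$, the following identity holds in $P[t]$:
\[
\Xi(t)\,v=\sum_{A\subsetneq I}\ \prod_{a\in A}(1-t/y_a)\ \bigl(T_{d_A}\pi\cdot v\bigr).
\]
\end{lem}

\begin{proof}
Both sides have degree at most $k$, so it is enough to compare them at $t=y_1,\ldots,y_n$. That is, we need the operator identities
\begin{equation}\label{eq:xi}
\xi_b=\sum_{A\subsetneq I}\ \prod_{a\in A}(1-y_b/y_a)\ T_{d_A}\pi\qquad(b\in I).
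\end{equation}
Conjugation by $\pi$ carries the identity for $b$ to the one for $b+1$, so we may take $b=n$. Then only the subsets $A\subset\{1,\ldots,k\}$ contribute.

Put $w_i=s_k\cdots s_i$ for $1\le i\le k$, and $w_n=\mathrm{id}$. We have $s_i=1+(1-y_{i+1}/y_i)T_i$, and $w_{i+1}$ fixes $i$ and sends $i+1$ to $n$. Therefore
\[
w_i=w_{i+1}s_i=w_{i+1}+(1-y_n/y_i)\,w_{i+1}T_i .
\]
Descending induction on $i$ gives $w_i=\sum_{A\subset\{i,\ldots,k\}}\prod_{a\in A}(1-y_n/y_a)\,T_{d_A}$. Since $\xi_n=w_1\pi$ by \eqref{eq:trans}, this proves \eqref{eq:xi}.
\end{proof}

Let $M\subset P$ be the $R$-span of the elements in Lemma \ref{lem:std}(3). They form an $R$-basis of $M$, so there is an additive map $\phi\colon M\to\Lambda_{(k)}$ given by
\[
\phi\bigl(f\,\pi^mT_x\cdot1\bigr)=f(1,\ldots,1)\,\gk_x\qquad(f\in R,\ m\in\Z,\ x\in\Wafo).
\]
By Lemma \ref{lem:std}(1), (2) and the definition \eqref{eq:closed}, we have $\pi^\ell D_{x_\lambda}\cdot1\in M$ and
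\begin{equation}\label{eq:phiD}
\phi\bigl(\pi^\ell D_{x_\lambda}\cdot1\bigr)=\gt_\lambda .
\end{equation}

\begin{prop}\label{prop:phi}
The ring $\A:=R[\eta_0,\ldots,\eta_k]$ is contained in $M$, and the restriction of $\phi$ to $\A$ is a ring homomorphism with $\phi(y_a)=1$ and $\phi(\eta_r)=h_r$.
\end{prop}

\begin{proof}
Let $v=\pi^mT_x\cdot1$ with $x\in\Wafo$. For $A\subsetneq I$, put $A'=\{a-m-1\mid a\in A\}$. Then
\[
T_{d_A}\pi\cdot v=\pi^{m+1}T_{d_{A'}}T_x\cdot1 .
\]
By \eqref{eq:TT} and Lemma \ref{lem:std}(2), this element lies in $M$. Its image under $\phi$ is the summand of \eqref{eq:Pieri} indexed by $A'$ if $d_{A'}*x\in\Wafo$, and is zero otherwise. Hence, by Lemma \ref{lem:interp}, the coefficients of $\Xi(t)v$ lie in $M$, and applying $\phi$ to them gives
\[
\phi\bigl(\Xi(t)v\bigr)=\sum_{r=0}^k(1-t)^r\sum_{|A|=r}\phi\bigl(T_{d_A}\pi\cdot v\bigr)=\sum_{r=0}^k(1-t)^r\,h_r\,\phi(v).
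\]
Thus $\eta_rv\in M$ and $\phi(\eta_rv)=h_r\phi(v)$. Since $P$ is commutative, the same holds for $fv$ with $f\in R$, and so for every element of $M$. As $1\in M$ and $\phi(1)=1$, the proposition follows.
\end{proof}

\subsection{A linear functional}\label{sec:bracket}
Let $p(t)=\prod_{a=1}^n(1-t/y_a)$. Its constant and leading coefficients are units of $R$. Hence each $t^m$ $(m\in\Z)$ is congruent modulo $p(t)$, in $R[t^{\pm1}]$, to a unique polynomial of degree at most $k$. Let $\langle t^m\rangle\in R$ be the value of that polynomial at $t=0$. We extend the notation to a $P$-linear map $P[t_1^{\pm1},\ldots,t_\ell^{\pm1}]\to P$ by
\[
\langle t_1^{m_1}\cdots t_\ell^{m_\ell}\rangle:=\langle t^{m_1}\rangle\cdots\langle t^{m_\ell}\rangle .
\]
The bracket can thus be evaluated one variable at a time. Operators on $P$, as well as $\phi$, are applied to Laurent polynomials coefficientwise.

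\begin{lem}\label{lem:bracket}\leavevmode
\begin{enumerate}
\item The bracket commutes with $S_n$, and with $T_m$ and $D_m$ for $1\le m\le k$.
\item For $G\in P[t^{\pm1}]$, we have $\bigl\langle G(t)\prod_{a=2}^n(1-t/y_a)\bigr\rangle=G(y_1)$.
\item For $G\in\A[t_1^{\pm1},\ldots,t_\ell^{\pm1}]$, we have $\langle G\rangle\in\A$ and
\[
\phi(\langle G\rangle)=[z_1^k\cdots z_\ell^k]\ \frac{\phi(G)(1-z_1,\ldots,1-z_\ell)}{(1-z_1)\cdots(1-z_\ell)} .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The polynomial $p(t)$ is $S_n$-invariant, and hence so is each $\langle t^j\rangle$.

(2) Since $1-t/y_1$ divides $G(t)-G(y_1)$, the expression in the bracket is congruent modulo $p(t)$ to $G(y_1)\prod_{a=2}^n(1-t/y_a)$. This polynomial has degree at most $k$ and takes the value $G(y_1)$ at $t=0$.

(3) By Proposition \ref{prop:phi}, it suffices to treat $\ell=1$ and $G=t^m$. Write $t^m=u(t)+p(t)q(t)$ with $u\in R[t]$ of degree at most $k$ and $q\in R[t^{\pm1}]$. Setting $y_a=1$ and $t=1-z$ turns $p(t)$ into $z^{k+1}$, so the term $pq$ contributes nothing to the right-hand side. The term $u$ contributes the sum of the coefficients of $z^0,\ldots,z^k$ in $\phi(u)(1-z)$. That sum is the value at $z=1$, namely $\phi(u(0))=\phi(\langle t^m\rangle)$.
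\end{proof}

\subsection{The key lemma and the theorem}\label{sec:deduce}
For $\lambda\in\Par^k_\ell$, define
\begin{equation}\label{eq:Q}
Q_\lambda:=\prod_{i=1}^\ell\ \prod_{j=i+1}^{i+k-\lambda_i}\Bigl(1-\frac{t_i}{t_j}\Bigr),\qquad\text{where } t_j:=y_{\ell+1-j}\ \text{ for } j>\ell .
\end{equation}
So $t_1,\ldots,t_\ell$ are variables, while $t_{\ell+1},t_{\ell+2},\ldots$ stand for $y_n,y_{n-1},\ldots$. Trailing zeros of $\lambda$ matter in this notation.

\begin{lem}[Key lemma]\label{lem:key}
For $\lambda\in\Par^k_\ell$,
\[
\pi^\ell D_{x_\lambda}\cdot1=\bigl\langle\,\Xi(t_1)\cdots\Xi(t_\ell)\,Q_\lambda\,\bigr\rangle .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply $\phi$ to both sides of Lemma \ref{lem:key}. The left-hand side becomes $\gt_\lambda$ by \eqref{eq:phiD}. We compute the right-hand side by Lemma \ref{lem:bracket}(3).

After applying $\phi$ we have $t_j=1-z_j$ for all $j$, provided that we put $z_j=0$ for $j>\ell$. Then
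\[
1-\frac{t_i}{t_j}=z_i\cdot\frac{1-z_j/z_i}{1-z_j},
\]
which is just $z_i$ when $j>\ell$. In \eqref{eq:Q} there are $k-\lambda_i$ factors with first index $i$, and the pairs $(i,j)$ with $j\le\ell$ are exactly those of $\Delta^+_\ell\setminus\Delta^k(\lambda)$. So $Q_\lambda$ becomes
\begin{equation}\label{eq:Qspec}
\prod_{i=1}^\ell z_i^{k-\lambda_i}\prod_{(i,j)\in\Delta^+_\ell\setminus\Delta^k(\lambda)}\frac{1-z_j/z_i}{1-z_j},
\end{equation}
which is a power series in $z_1,\ldots,z_\ell$. By Proposition \ref{prop:phi}, $\Xi(t_i)$ becomes $\sum_{r\le k}h_rz_i^r$. We may replace this by $H(z_i)$, because we extract the coefficient of $z_i^k$ from a product of power series. Therefore
\[
\gt_\lambda=[z^\lambda]\ \prod_{i=1}^\ell\frac{H(z_i)}{1-z_i}\prod_{(i,j)\in\Delta^+_\ell\setminus\Delta^k(\lambda)}\frac{1-z_j/z_i}{1-z_j}.
\]
By \eqref{eq:coef} and $\sigma(H(z))=H(z)/(1-z)$, the right-hand side is $\sigma(\tfg_\lambda)$.
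\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}\label{sec:key}
Let $V_\lambda$ denote the right-hand side of the lemma, so that $V_\varnothing=1$ when $\ell=0$. From the reduced word \eqref{eq:word} and $\pi D_i=D_{i+1}\pi$, we obtain
\begin{equation}\label{eq:rows}
\pi^\ell D_{x_\lambda}=(D_{\lambda_\ell}\cdots D_2D_1\pi)\cdots(D_{\lambda_1}\cdots D_2D_1\pi).
\end{equation}
It therefore suffices to prove the following two statements for $\lambda\in\Par^k_\ell$.
\begin{itemize}
\item[(a)] $V_{(\lambda,0)}=\pi\cdot V_\lambda$, where $(\lambda,0)\in\Par^k_{\ell+1}$.
\item[(b)] If $\lambda_\ell=m\ge1$ and $\mu=(\lambda_1,\ldots,\lambda_{\ell-1},m-1)$, then $V_\lambda=D_m\cdot V_\mu$.
\end{itemize}

\begin{proof}[Proof of (a)]
In $Q_{(\lambda,0)}$, the symbol $t_{\ell+1}$ is a variable and $t_j=y_{\ell+2-j}$ for $j>\ell+1$. Separating the factors with $i=\ell+1$, we have
\[
Q_{(\lambda,0)}=Q'\cdot\prod_{a=2}^n(1-t_{\ell+1}/y_a),
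\]
where $Q'$ is the product of the factors with $i\le\ell$. Since $\rho(y_a)=y_{a+1}$, substituting $t_{\ell+1}=y_1$ in $Q'$ gives $\rho(Q_\lambda)$. Now evaluate the bracket in the variable $t_{\ell+1}$ by Lemma \ref{lem:bracket}(2). Using $\Xi(y_1)=\xi_1$, the $S_n$-invariance of $\Xi$, Lemma \ref{lem:bracket}(1), and \eqref{eq:trans}, we find
\[
V_{(\lambda,0)}=\xi_1\bigl\langle\,\Xi(t_1)\cdots\Xi(t_\ell)\,\rho(Q_\lambda)\bigr\rangle=\xi_1\,\rho(V_\lambda)=\pi\cdot V_\lambda .\qedhere
\]
\end{proof}

\begin{proof}[Proof of (b)]
Since $t_{\ell+k-m+1}=y_{m-k}=y_{m+1}$, we have
\[
Q_\mu=Q_\lambda\cdot(1-t_\ell/y_{m+1}).
\]
Every $t_j$ in $Q_\lambda$ has $j\le\ell+k-m$, because $i\le\ell$ and $\lambda_i\ge m$ in \eqref{eq:Q}. Thus $Q_\lambda$ involves only the parameters $y_a$ with $m+2\le a\le n$, and so it is fixed by $s_m$. The same is true of each $\Xi(t_i)$. By \eqref{eq:values}, $D_m(1-t_\ell/y_{m+1})=1$. Hence Lemma \ref{lem:bracket}(1) gives $D_m\cdot V_\mu=V_\lambda$.
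\end{proof}

This proves Lemma \ref{lem:key}, and with it Theorem \ref{thm:main}.

\begin{example}
Let $k=2$ and $\lambda=(1,1)$, so that $\pi^2D_{x_\lambda}=D_1\pi D_1\pi$. The four operators produce, in turn,
\begin{align*}
Q_{(0)}&=(1-t_1/y_3)(1-t_1/y_2), & Q_{(1)}&=1-t_1/y_3,\\
Q_{(1,0)}&=(1-t_1/t_2)(1-t_2/y_3)(1-t_2/y_2), & Q_{(1,1)}&=(1-t_1/t_2)(1-t_2/y_3).
\end{align*}
Specializing the last product gives
\[
\tilde g^{(2)}_{(1,1)}=[z_1z_2]\ \frac{H(z_1)H(z_2)}{(1-z_1)(1-z_2)}\cdot\frac{1-z_2/z_1}{1-z_2}=1+2h_1+h_1^2-h_2 .
\]
This agrees with \eqref{eq:closed}, since \eqref{eq:Pieri} yields $g^{(2)}_{(1)}=h_1$ and $g^{(2)}_{(1,1)}=h_1^2+h_1-h_2$.
\end{example}

\section{The Katalan formula for $K$-$k$-Schur functions}\label{sec:ideal}

Replacing $D_{x_\lambda}$ by $T_{x_\lambda}$ changes Lemma \ref{lem:key} only by a monomial. With the convention of \eqref{eq:Q}, put
\[
Q^\circ_\lambda:=Q_\lambda\prod_{i=1}^\ell\frac{t_i}{t_{i+n-\lambda_i}} .
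\]

\begin{lem}\label{lem:key2}
For $\lambda\in\Par^k_\ell$, we have $\pi^\ell T_{x_\lambda}\cdot1=\bigl\langle\,\Xi(t_1)\cdots\Xi(t_\ell)\,Q^\circ_\lambda\,\bigr\rangle$.
\end{lem}

\begin{proof}
Equation \eqref{eq:rows} holds with $T$ in place of $D$, so we need the analogues of (a) and (b). The proof of (a) is unchanged, because the additional factor with $i=\ell+1$ is $t_{\ell+1}/y_1$, which becomes $1$ at $t_{\ell+1}=y_1$.

For (b), let $C=Q_\lambda\prod_{i<\ell}t_i/t_{i+n-\lambda_i}$. Again every $t_j$ in $C$ has $j\le\ell+k-m$, so $s_m$ fixes $C$. We have
\[
Q^\circ_\mu=C\cdot\Bigl(\frac{t_\ell}{y_m}-\frac{t_\ell^2}{y_my_{m+1}}\Bigr),\qquad Q^\circ_\lambda=C\cdot\frac{t_\ell}{y_{m+1}} .
\]
By \eqref{eq:values}, $T_m(Q^\circ_\mu)=Q^\circ_\lambda$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BMS}]
Apply $\phi$ to Lemma \ref{lem:key2}. The left-hand side becomes $\gk_\lambda$. On the right-hand side, $Q^\circ_\lambda$ becomes \eqref{eq:Qspec} multiplied by $\prod_i(1-z_i)/(1-z_{i+n-\lambda_i})$. The numerators $1-z_i$ cancel the denominators in Lemma \ref{lem:bracket}(3). The pairs $(i,i+n-\lambda_i)$ with second entry at most $\ell$ are exactly those of $\Delta^k(\lambda)\setminus\Delta^{k+1}(\lambda)$. Hence
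\[
\gk_\lambda=[z^\lambda]\prod_{i=1}^\ell H(z_i)\prod_{(i,j)\in\Delta^+_\ell\setminus\Delta^k(\lambda)}\Bigl(1-\frac{z_j}{z_i}\Bigr)\prod_{(i,j)\in\Delta^+_\ell\setminus\Delta^{k+1}(\lambda)}\frac1{1-z_j},
\]
which is $\fg_\lambda$ by \eqref{eq:coef}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:std}}\label{app}

(1) We use induction on the length. Suppose that $s_iw>w$. By the lifting property \cite[Proposition 2.2.7]{BB}, the set of elements $\le s_iw$ is the disjoint union of the pairs $\{v,s_iv\}$ with $v\le w$ and $v<s_iv$. On the other hand, $D_iT_v$ equals $T_v+T_{s_iv}$ if $v<s_iv$, and is zero otherwise. Thus $D_i\sum_{v\le w}T_v=\sum_{v\le s_iw}T_v$.

(2) Such a $w$ has a reduced word ending in $s_i$ for some $1\le i\le k$, and $T_i\cdot1=0$.

(3) The elements $\pi^mx$ $(m\in\Z,\ x\in\Wafo)$ represent the cosets in $\Wext/S_n$, each once. So the elements $\pi^mx\cdot1$ are distinct Laurent monomials in $\xi_1,\ldots,\xi_n$. Expanding \eqref{eq:T} along a reduced word for $x$ gives $T_x=c\,x+\sum_{\ell(v)<\ell(x)}c_v\,v$, with $v\in\Waf$, coefficients in $F$, and $c\neq0$. Hence $\pi^mT_x\cdot1$ is a nonzero multiple of $\pi^mx\cdot1$ plus an $F$-linear combination of monomials $\pi^mx'\cdot1$ with $x'\in\Wafo$ and $\ell(x')<\ell(x)$. This triangularity proves the claim. \qed

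\end{document}
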